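\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\bp{{\bf p}}
\def\tr{{\rm tr}\,}
\def\half{\tfrac12}

\begin{document}

\title{Chiral supergravity as a pure connection theory,\\ and its only neighbour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The translational Chern--Simons term converts simple supergravity into a chiral theory, which still contains the tetrad and both chiralities of the gravitino. For nonzero cosmological constant we eliminate the tetrad and the right--handed gravitino as well. What remains is a Lagrangian for a {\em single} $OSp(1|2)$ {\em connection}, given in closed form to all orders in the fermions. We then classify its deformations of Bengtsson--Krasnov type. They depend on an arbitrary function, but right--handed local supersymmetry leaves, up to a boundary term, exactly {\em one} new coupling constant. The corresponding deformation is exact, does not alter the bosonic sector, and persists for vanishing cosmological constant.
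\end{abstract}

\begin{flushleft}
PACS numbers: 04.65.+e, 04.20.Fy, 04.50.Kd

\bigskip
KEYWORDS: Supergravity, Selfduality, Pure connection actions
\end{flushleft}

\section{Introduction}

Ashtekar's selfdual connection \cite{Ash} places general relativity on the phase space of a Yang--Mills theory. On the Lagrangian level one can go further and dispose of the metric altogether. Starting from Pleba\'nski's two--forms \cite{Pleb,CDJM}, Capovilla, Jacobson and Dell \cite{CJD} kept only the connection and one scalar density. For nonzero cosmological constant, Krasnov \cite{Kra} found the {\em pure connection} Lagrangian $(\tr\sqrt{F\wedge F})^2$. In these variables Einstein's theory has infinitely many {\em neighbours} with the same gauge symmetries, obtained by letting the cosmological constant depend on the selfdual Weyl tensor \cite{Ben,Kra2}.

For supergravity this program has remained incomplete. Jacobson \cite{Jac} constructed the chiral action. Mielke and Mac\'{\i}as \cite{MM} traced it back to the translational Chern--Simons term as a generating function, and later work extended the construction to arbitrary Immirzi parameter and to extended supersymmetry \cite{Kaul,ES}. It is also known that the selfdual connection and the left--handed gravitino form an $OSp(1|2)$ connection \cite{SS,Eza,RR}. All these actions retain the tetrad and the right--handed gravitino, or equivalent two--forms. The connection action of Rosales--Quintero \cite{Ros} does without them, but it keeps a multiplier and describes only the half--flat sector.

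In this paper we obtain the pure connection Lagrangian of the {\em full} (${\cal N}$=1) theory. Only left--handed supersymmetry is then manifest. The right--handed one turns out to be a very restrictive hidden symmetry: it excludes every bosonic neighbour of general relativity, and admits precisely one deformation, which involves the gravitino. To our knowledge both results are new.

Sec.~2 collects the algebra. In Sec.~3 we recall chiral supergravity and define the class of models to be classified. The pure connection Lagrangian is derived in Sec.~4. In Sec.~5 right--handed supersymmetry is reduced to a first order differential equation, which is solved in Sec.~6. Sec.~7 compares the results with other approaches and states their limits.

\section{Superconnection and spinor algebra}

All fields are complex and Grassmann--valued, with Grassmann parity counted independently of form degree. The words ``invertible'' and ``near'' refer to the numerical part of a quantity.

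Let $\tau_i$ be the Pauli matrices, and write $\bp:=p_i\tau_i$ and $p^2:=p_ip_i$ for a three--vector $p$. For anticommuting left--handed spinors we put $\alpha\beta:=\alpha^A\varepsilon_{AB}\beta^B=\beta\alpha$. They obey
\be
\begin{gathered}
\alpha\tau_i\beta=-\beta\tau_i\alpha=-(\tau_i\alpha)\beta\,,\qquad
\alpha\,(\alpha\beta)=-\half(\alpha\alpha)\,\beta\,,\\
\tau_i\alpha\,(\beta\tau_i\gamma)=-2\gamma\,(\alpha\beta)-\alpha\,(\beta\gamma)\,.
\end{gathered}
\label{fierz}
\ee
A vector--spinor $\kappa_i$ is called {\em traceless} if $\tau_i\kappa_i=0$. It then has four components and satisfies $i\varepsilon_{ijk}\tau_j\kappa_k=\kappa_i$.

Elements of $osp(1|2)$ are pairs $u=(p,q)$ of an even vector and an odd spinor. The bracket and the invariant form are
\be
[(p,q),(x,\alpha)]=(2i\,p\times x-q\tau\alpha\,,\ \bp\alpha-{\bf x}q)\,,\qquad
\langle(p,q),(x,\alpha)\rangle=p_ix_i+q\alpha\,.
\ee
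{\em Left--handed supersymmetry} acts by
\be
\delta_\epsilon p_i=\epsilon\tau_iq\,,\qquad \delta_\epsilon q=\bp\epsilon\,.
\label{left}
\ee
The connection $\cA=(A_i,\psi)$ has the curvature $\cF=(F_i,\rho)$, where
\be
F_i=dA_i+i\varepsilon_{ijk}A_j\wedge A_k-\half\psi\wedge\tau_i\psi\,,\qquad
\rho=d\psi+A_i\wedge\tau_i\psi\,.
\ee
Its covariant exterior derivative is denoted by $D$.

\subsection{Symmetric operators}

The general even operator on $osp(1|2)$ which is symmetric with respect to $\langle\ ,\ \rangle$ reads
\be
M(x,\alpha)=(M_{ij}x_j+k_i\alpha\,,\ k_ix_i+m\alpha)\,,\qquad
M_{ij}=\Psi_{ij}+\lambda\delta_{ij}\,,\quad k_i=\kappa_i+\tau_i\zeta\,.
\ee
Here $\Psi$ is symmetric and tracefree, and $\kappa$ is traceless. For instance, $u\otimes u:=u\langle u,\cdot\,\rangle$ has the entries
\be
M_{ij}=p_ip_j\,,\qquad k_i=p_iq\,,\qquad m=-\half qq\,.
\label{uu}
\ee
From (\ref{left}) and (\ref{fierz}) one finds
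\begin{gather}
\delta_\epsilon\Psi_{ij}=\epsilon\tau_i\kappa_j+\epsilon\tau_j\kappa_i\,,\qquad
\delta_\epsilon\kappa_i=\Psi_{ij}\tau_j\epsilon\,,\label{dPhi}\\
\delta_\epsilon m=3\epsilon\zeta\,,\qquad
\delta_\epsilon\zeta=(\lambda-m)\epsilon\,,\qquad
\delta_\epsilon\lambda=2\epsilon\zeta\,.\label{dm}
\end{gather}
Thus there are three inequivalent irreducible pieces. The first is the {\em Weyl multiplet} $\Phi=(\Psi,\kappa)$, with $\lambda=\zeta=m=0$. The second consists of the multiples of the identity. The third is given by $\Phi=0$, $3\lambda=2m$.

We will also need the composites
\be
s:=\kappa_i\kappa_i\,,\quad \omega:=\Psi_{ij}\tau_i\kappa_j\,,\qquad
\delta_\epsilon s=-2\epsilon\omega\,,\quad
\delta_\epsilon\omega=\left(\tr\Psi^2+\tfrac52s\right)\epsilon\,.
\label{som}
\ee
The last formula uses $\tau_i\kappa_j(\epsilon\tau_i\kappa_j)=\frac32s\epsilon$ and $\tau_i\kappa_j(\epsilon\tau_j\kappa_i)=s\epsilon$. Up to factors, $s$ is the only $SL(2,C)$ invariant quadratic in $\kappa$, and $s^2\neq0$ is the only quartic monomial.

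\section{Simple (${\cal N}$=1) supergravity in chiral form}

Once the Cartan relation between spin and torsion is used, the chiral Lagrangian differs from that of simple supergravity by an imaginary multiple of the translational boundary term $dC_{\rm TT}$ \cite{Jac,MM}. The cosmological and mass terms of Townsend \cite{Tow} contain no connection and do not affect this relation. After constant rescalings, and up to an overall factor, the chiral Lagrangian reads \cite{SS,Eza}
\be
L_{\rm chiral}=\Sigma_i\wedge F_i+\chi\wedge\rho-\frac\mu2\,(\Sigma_i\wedge\Sigma_i+\chi\wedge\chi)\,.
\label{chiral}
\ee
Here $\Sigma_i$ are the selfdual two--forms of the tetrad $e^{AA'}$, and $\chi^A=e^{AA'}\wedge\bar\psi_{A'}$ contains the right--handed gravitino. The constant $\mu\neq0$ is proportional to the cosmological constant.

We rely on the following result of \cite{CDJM}. Two--forms $\cB=(\Sigma_i,\chi)$ with invertible $\Sigma_i\wedge\Sigma_i$ locally have this form if and only if
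\be
\Sigma_i\wedge\Sigma_j\propto\delta_{ij}\,,\qquad \Sigma_i\wedge\chi=\tau_i\nu\quad\hbox{for some }\nu\,.
\label{simple}
\ee
The complex tetrad and $\bar\psi$ are then unique up to right--handed Lorentz rotations. These constraints are regular, so that (\ref{chiral}) is equivalent to
\be
L=\langle\cB\wedge\cF\rangle-\half\langle\cB\wedge M\cB\rangle
\label{BF}
\ee
with $M=\mu+\Phi$ and with $\cA,\cB,\Phi$ varied independently, cf.\ \cite{Eza}.

\subsection{Invariant deformations}

More generally, let $M$ in (\ref{BF}) range over a holomorphic $OSp(1|2)$ invariant sub\-super\-manifold $\cM$ passing through $\mu\cdot{\bf 1}$. We require that the constant curvature {\em vacuum}
\be
\cB_0=(\Sigma_i,0)\,,\qquad \cF_0=\mu\cB_0\,,\qquad M=\mu
\ee
remains a solution. Variation of $M$ shows that $\lambda$ must vanish on the tangent space of $\cM$ at the vacuum. This space is invariant, so it is either zero or the Weyl multiplet. The first case is a topological theory, which we discard.

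Hence $\cM$ is a graph over $\Phi$. By (\ref{dm}) it is determined by one even $SL(2,C)$ invariant function $U$ with $U(0)=\mu$:
\be
m=U(\Psi,\kappa)\,,\qquad 3\epsilon\zeta=\delta_\epsilon U\,,\qquad (\lambda-U)\epsilon=\delta_\epsilon\zeta\,.
\label{U}
\ee
Every such $U$ occurs, because $m,\zeta,\lambda$ span the module induced from the trivial representation of $sl(2)$. A term $U_n(\Psi)$ of degree $n$ contributes $(1+2n/3)U_n$ to $\lambda$ at $\kappa=0$. Therefore {\em each} bosonic neighbour $\lambda=\lambda(\Psi)$ that is holomorphic at $\Psi=0$ has an extension with left--handed supersymmetry.

For invertible $M$ the two--forms are auxiliary, $\cB=M^{-1}\cF$, and (\ref{BF}) becomes
\be
K(\cF,\Phi)=\half\langle\cF\wedge M^{-1}\cF\rangle\,.
\label{K}
\ee
We call the model {\em regular} if the Hessian of $K$ with respect to $\Phi$ is nondegenerate at the vacuum. Then $\Phi$ is a holomorphic function of $\cF$ near $\cF_0$, and the stationary value $\cL(\cF)$ of $K$ is a pure connection Lagrangian.

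\subsection{Chern--Simons type boundary term}

The superconnection has its own boundary term $dC=\langle\cF\wedge\cF\rangle$, where $C=\langle\cA\wedge(d\cA+\frac13[\cA,\cA])\rangle$. Adding $\half t\,dC$ to (\ref{K}) generates the transformation
\be
M^{-1}\to M^{-1}+t\,,\qquad \cB\to\cB+t\cF\,.
\label{shift}
\ee
For $1+t\mu\neq0$ it maps regular models to regular models with the same field equations for $\cA$.

\section{Pure connection supergravity}

We return to supergravity, $M=\mu+\Phi$. An arbitrary volume form identifies four--forms with functions; it drops out by homogeneity. Define
\be
X_{ij}:=F_i\wedge F_j\,,\qquad Y_i:=F_i\wedge\rho\,,\qquad Z:=\rho\wedge\rho\,.
\ee
Since $Z$ is nilpotent, Krasnov's square root cannot simply be applied to the whole supermatrix. We choose instead a symmetric root $S=\sqrt X$ of the bosonic block, put $\sigma:=\tr S$, and work on the open set where
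\be
\det S\,,\quad\sigma\,,\quad\det(\sigma-S)\,,\quad\tr X\qquad\hbox{are invertible.}
\label{open}
\ee
This set contains the vacuum, and $S$ depends holomorphically on $X$ there.

Write $\kappa_i=\mu\varphi_i$ and $\varphi\varphi:=\varphi_i\varphi_i$. The equation $\cF=M\cB$ is solved by $\chi=\rho/\mu-\varphi_i\Sigma_i$ and $\Sigma=P^{-1}G$, where
\be
G_i:=F_i-\varphi_i\rho\,,\qquad P_{ij}:=\mu\delta_{ij}+\Psi_{ij}-\mu\,\varphi_i\varphi_j\,.
\ee
Consequently
\be
K=\half\tr\!\left[P^{-1}X(\varphi)\right]+\frac Z{2\mu}\,,\qquad
X(\varphi)_{ij}:=G_i\wedge G_j=X_{ij}-\varphi_iY_j-\varphi_jY_i-\half Z\varphi_i\varphi_j\,.
\ee
At fixed $\varphi$, the matrix $P$ is arbitrary except for its trace $\mu(3-\varphi\varphi)$. As in the bosonic theory \cite{Kra,CGM}, stationarity gives $X(\varphi)\propto P^2$, so that $P\propto\sqrt{X(\varphi)}$. The Hessian is proportional to $\tr(\delta P\,P^{-1}\delta P)$ on tracefree $\delta P$, which is nondegenerate by (\ref{open}). We are left with
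\be
2\mu K=Z+f(\varphi)\,,\qquad f(\varphi):=\frac{\big(\tr\sqrt{X(\varphi)}\big)^2}{3-\varphi\varphi}\,.
\label{f}
\ee

In order to eliminate the traceless field $\varphi$, we expand jointly in $\varphi$ and $Y$, keeping $X$ and $Z$ exact:
\be
f=\frac{\sigma^2}3+\frac\sigma3\left[\varphi_i\Big(\frac\sigma3-\frac Z2S^{-1}\Big)_{ij}\varphi_j-2\varphi_iS^{-1}_{ij}Y_j\right]+O(4)\,.
\label{fexp}
\ee
The quadratic form in $\varphi$ is nondegenerate, so $f$ has a unique stationary point $\varphi^*$. Its part linear in $Y$ solves $(\sigma S/3-Z/2)_{ij}\varphi_j=Y_i+S_{ij}\tau_j\nu$, where the spinor $\nu$ is fixed by $\tau_i\varphi_i=0$. Since $\tau_i\tau_j$ contracted with a symmetric matrix gives its trace, this part is
\be
\varphi^{(1)}_i=R_{ij}Y_j-\frac{(RS)_{ij}\,\tau_j\tau_k\,R_{kl}Y_l}{\tr(RS)}\,,\qquad
R:=\Big(\frac\sigma3S-\frac Z2\Big)^{-1}.
\label{phi1}
\ee
Now $\varphi^*-\varphi^{(1)}=O(Y^3)$, and stationarity implies
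\be
f(\varphi^{(1)})-f(\varphi^*)=O(Y^6)\,.
\label{error}
\ee

\subsection{Closed form of the Lagrangian}

The error (\ref{error}) can be removed by left--handed supersymmetry, because the stationary value of $K$ is invariant under pointwise $OSp(1|2)$ rotations of $\cF$. The series for $\hat\cF:=\exp(\delta_\epsilon)\cF$ terminates:
\be
\hat F_i=\left(1+\half\epsilon\epsilon\right)F_i+\epsilon\tau_i\rho\,,\qquad
\hat\rho=\left(1-\tfrac34\epsilon\epsilon\right)\rho+F_i\tau_i\epsilon\,.
\label{hat}
\ee
By (\ref{uu}), the triple $(X_{ij},Y_i,-Z/2)$ transforms like $(M_{ij},k_i,m)$. With $\zeta=\tau_iY_i/3$ and $w=\tr X/3+Z/2$, Eq.~(\ref{dm}) yields $\hat\zeta=\zeta+w\epsilon-\half(\epsilon\zeta)\epsilon$. We choose
\be
\epsilon=-\frac\zeta w=-\frac{\tau_iY_i}{\tr X+\frac32Z}\,.
\label{eps}
\ee
The last term of $\hat\zeta$ is then cubic in a two--component odd spinor, and so $\hat\zeta=0$. Thus $\hat Y_i$ is traceless. It has only four anticommuting components, and the right hand side of (\ref{error}) vanishes identically. We arrive at
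\be
\boxed{\ \cL_{\rm Sugra}=\frac1{2\mu}\left[\frac{\Big(\tr\sqrt{(\hat F_i-\hat\varphi_i\hat\rho)\wedge(\hat F_j-\hat\varphi_j\hat\rho)}\,\Big)^2}{3-\hat\varphi\hat\varphi}+\hat\rho\wedge\hat\rho\right]\ }
\label{main}
\ee
Here $\hat\cF$ is given by (\ref{hat}) and (\ref{eps}), and $\hat\varphi$ is the expression (\ref{phi1}) evaluated on $\hat\cF$.

Each step eliminated fields by their own nondegenerate algebraic equations. Therefore {\em on the open set (\ref{open}), the Lagrangian (\ref{main}) of the single connection $\cA$ is equivalent to chiral supergravity, to all orders in the gravitino}. The two--forms are recovered from $\delta\cL=\langle\cB\wedge\delta\cF\rangle$, and they determine the tetrad and $\bar\psi$ via (\ref{simple}). On a solution, $S$ is proportional to $\mu+\Psi$ up to nilpotent terms, so (\ref{open}) is a genericity condition on the selfdual Weyl tensor.

Let $\Pi_{ij}=\delta_{ij}-\frac13\tau_i\tau_j$ be the projector on traceless vector--spinors. From (\ref{fexp}), the lowest orders are
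\be
2\mu\,\cL_{\rm Sugra}=\tfrac13\big(\tr\sqrt X\big)^2+\rho\wedge\rho-(\Pi S^{-1}Y)_i(\Pi S^{-1}Y)_i+O(\rho^4)\,.
\ee
For $\psi=0$ this is Krasnov's Lagrangian.

\section{Right--handed SUSY transformation}

We now consider any regular model near its vacuum. By a {\em right--handed supersymmetry} we mean a gauge symmetry $\delta\cA$ of $\cL$ that is linear in two undifferentiated odd functions $\bar\epsilon^{A'}$. Its coefficients are to be holomorphic in $\cF$ and of rank two at $\cF_0$.

Any variation can be written as $\delta\cA=M\xi$. If we accompany it by $\delta\cB=D\xi$ and $\delta\Phi=0$, then (\ref{BF}) changes by
\be
\delta L=d\langle\xi\wedge\cF\rangle+\langle\cB\wedge DM\wedge\xi\rangle\,.
\label{KR}
\ee
This is the Kalb--Ramond transformation, which Ezawa \cite{Eza} analyzed for undeformed supergravity. Since $\cB$ and $\Phi$ are auxiliary, (\ref{KR}) is also the variation of $\cL$.

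The one--form $DM$ is tangent to $\cM$, and at a given point it is otherwise arbitrary. Indeed, for prescribed $DM$ the first derivatives of $\cB$ must solve the differentiated constraints and the Bianchi identity $M\,D\cB=-DM\wedge\cB$. At the vacuum, the selfdual part of these derivatives can solve the former. The antiselfdual part drops out of the former and can produce any $D\cB$. The linear system is thus surjective at the vacuum, and hence nearby. Finally, any curvature and first derivative obeying the Bianchi identity at a point are realized by a connection.

It is convenient to express the resulting condition by quadrics in $u=(p,q)$. Let $N$ be the module of quadrics $\ell(u\otimes u)$, where $\ell$ runs over the linear functionals that annihilate the tangent space of $\cM$ at $M$. It has rank $(2|2)$. Put $\cB(u):=\langle\cB,u\rangle$ and $\xi(u):=\langle\xi,u\rangle$. The constraints from varying $\Phi$, and the necessary and sufficient condition for a symmetry, are respectively
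\be
\cB(u)\wedge\cB(u)\in N\,,\qquad\quad \cB(u)\wedge\xi(u)\in N\,,
\label{crit}
\ee
understood for each form component. The second condition is always solved by the diffeomorphisms $\xi=v\rfloor\cB$.

At the vacuum, and everywhere for supergravity, (\ref{uu}) gives
\be
N=N_0:={\rm span}\{\,p^2\,,\ \bp q\,,\ qq\,\}\,.
\ee
These quadrics vanish on the {\em superconic}
\be
\bp=\pi\pi^\flat\,,\qquad q=\eta\pi\,,
\label{conic}
\ee
where $\pi$ is a commuting spinor, $\pi^\flat=\pi^T\varepsilon$, and $\eta$ is odd. This is the projective superline familiar from twistor theory, cf.\ \cite{MW}. A complement of $N_0$ consists of the quadrics
\be
\Delta=\Delta_{ij}p_ip_j+p_i\,\Delta_iq\,,\qquad\Delta_{ii}=0\,,\quad\tau_i\Delta_i=0\,.
\label{Delta}
\ee
On (\ref{conic}) such a quadric becomes a quartic in $\pi$ plus $\eta$ times a cubic, which vanishes only if $\Delta=0$.

Using the tetrad of $\Sigma_i$ and the Hodge dual, we give one--forms and three--forms a pair of indices $AA'$. Up to a common factor, $\Sigma_i\wedge$ then acts as $\tau_i$ on $A$. An antiselfdual form $H$ acts on $A'$, invertibly if $H\wedge H\neq0$.

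For $\cB=\cB_0$ and $N=N_0$, the symmetry condition reads $\bp\,\xi^{A'}(u)\in N_0$. Equivalently, $\pi^\flat\xi^{A'}=0$ on (\ref{conic}). Inserting a general linear form $\xi^{A'}=p_iw_i+Tq$, we find that $\Pi w=0$ and that the $2\times2$ matrix $T$ is scalar. Hence
\be
\xi^{A'}(u)=\bp\,v^{A'}+q\,\bar\epsilon^{A'}\,,
\label{sol}
\ee
where the first term is a diffeomorphism.

\subsection{Integrability condition}

For a regular model, {\em the following statements are equivalent.}
\begin{itemize}
\item[(a)] There is a right--handed supersymmetry.
\item[(b)] There are linear coordinates $(p',q')$, holomorphic in $\Phi$ and equal to $(p,q)$ at $\Phi=0$, such that $N={\rm span}\{p'^2,\bp'q',q'q'\}$.
\item[(c)] There is a traceless odd function $r_i(\Phi)$ such that
\be
dU=r_i\,d\kappa_i+\half(r_ir_j)\left(d\Psi_{ij}+\delta_{ij}\,d\lambda\right).
\label{pfaff}
\ee
\end{itemize}
In (\ref{pfaff}), $d$ denotes an even variation of $\Phi$.

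\medskip\noindent{\em From (b) to (a).} Write $\cB(u)=p'_i\Sigma'_i+q'\chi'$. The constraints say that $(\Sigma',\chi')$ obeys (\ref{simple}), so $\Sigma'$ defines a tetrad $e'$. Take
\be
\xi(u)=q'_A\,e'^{AA'}\bar\epsilon_{A'}\,.
\label{xi}
\ee
Then $\cB(u)\wedge\xi(u)$ is a combination of $\bp'q'$ and $q'q'$, as required. For supergravity this gives the {\em off shell} invariance $\delta A_i=\kappa_i(e\bar\epsilon)$, $\delta\psi=\mu\,e\bar\epsilon$ of (\ref{main}).

\medskip\noindent{\em From (a) to (b).} We test (\ref{crit}) on two special choices of $\cB$. Since $\cM$ is a graph over $\Phi$, the module $N$ contains quadrics $n_1=p^2+\cdots$ and $n_2=qq+\cdots$, where the dots are of type (\ref{Delta}) and vanish at $\Phi=0$. Write
\be
n_1+y\,n_2=a_{ij}p_ip_j+2p_i\,\beta_iq+y\,qq\,,
\ee
and solve $y+\half\beta_i\,a^{-1}_{ij}\beta_j=0$ for $y$ by the implicit function theorem. This quadric then equals $p'^2$, with $p'=a^{1/2}(p+a^{-1}\beta q)$.

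Our first choice is $\cB(u)=p'_i\Sigma_i$ with the vacuum forms $\Sigma_i$. It satisfies the constraints, so the symmetry provides $\xi$ with $\bp'\xi^{A'}\in N$. At $\Phi=0$ we may normalize the parameters so that $\xi^{A'}=q\bar\epsilon^{A'}$, by (\ref{sol}). Let $q'$ be the coefficient of $\bar\epsilon^1$ in $\xi^1$. Then $\bp'q'\in N$, and $N$ has a basis
\be
p'^2\,,\qquad\bp'q'\,,\qquad q'q'+\Delta\,,
\label{basis}
\ee
with $\Delta$ of type (\ref{Delta}) in the primed coordinates. It remains to show that $\Delta=0$.

Our second choice is
\be
\cB(u)=p'_i\Sigma_i+\theta\,(oq')\,H\,.
\ee
Here $\theta$ is a new Grassmann generator, $o\neq0$ is a numerical spinor, and $H$ is antiselfdual with $H\wedge H\neq0$. The square of $\cB(u)$ is unchanged, so the constraints still hold. Expand the solution as $\xi_0+\theta\xi_1$. The quadrics $\bp'\xi_0^{A'}$ have no $q'q'$ term and therefore lie in the span of $p'^2$ and $\bp'q'$. Thus $\xi_0$ has the form (\ref{sol}) in the primed coordinates. After subtracting a diffeomorphism and relabelling the parameters, $\xi_0^{A'}=q'\bar\epsilon^{A'}$.

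Because $(oq')q'$ is a nonzero multiple of $(q'q')\,o$, the order $\theta$ of (\ref{crit}) reads
\be
\bp'\xi_1^{A'}+(q'q')\,o\,\tilde\epsilon^{A'}\in N\,,\qquad\tilde\epsilon\propto H\bar\epsilon\,.
\ee
By (\ref{basis}), $\bp'\xi_1^{A'}-\Delta\,o\,\tilde\epsilon^{A'}$ lies in the span of $p'^2$ and $\bp'q'$. We restrict to the primed superconic and contract with $\pi^\flat$. This leaves $(\pi^\flat o)\,\Delta\,\tilde\epsilon^{A'}=0$ for all $\pi$ and $\tilde\epsilon$, whence $\Delta=0$.

\medskip\noindent{\em From (b) to (c).} For every odd spinor $\beta$, the square of $q'+\bp'\beta$ lies in $N$. Write $q'+\bp'\beta=T(q+p_ir_i)$ with an invertible matrix $T$, which multiplies the square by $\det T$. At $\Phi=0$ we have $\tau_ir_i=3\beta$, so $\beta(\Phi)$ can be chosen to make $r$ traceless. By (\ref{uu}), the quadric $-\half(q+p_ir_i)(q+p_jr_j)$ belongs to the functional
\be
\ell(dM)=dm-r_i\,dk_i-\half(r_ir_j)\,dM_{ij}\,.
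\ee
For traceless $r$ the term with $d\zeta$ drops out. Hence (\ref{pfaff}) says exactly that this square lies in $N$.

\medskip\noindent{\em From (c) to (b).} Put $q'=q+p_ir_i$, so that $q'q'\in N$. Since $\cM$ is invariant, $\delta_\epsilon$ maps sections of $N$ to sections of $N$ when it acts on both $\Phi$ and $u$. Define linear forms $p'$ and $y$ by
\be
\delta_\epsilon q'=(\bp'+y)\,\epsilon\,.
\ee
At $\Phi=0$ we have $p'=p$ and $y=0$. Two successive variations of $q'q'$ show that
\be
(\bp'-y)\,q'\in N\,,\qquad p'^2-y^2+l\,q'\in N\,,
\ee
with some spinor--valued linear form $l$.

The part of $y$ that depends on $q'$ only changes $l$ and adds multiples of $q'q'$. We may therefore assume $y=a_ip'_i$. The matrix $\bp'':=(1+{\bf a})(\bp'-y)$ is tracefree, and its determinant gives $p''^2=(1-a^2)(p'^2-y^2)$. Modulo $q'q'$, the module $N$ thus contains $\bp''q'$ and a quadric $p''^2+2p''_i\,\beta_iq'$.

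Finally, the shift $p''_i\to p''_i+\beta_iq'$ completes the square and alters $\bp''q'$ only by multiples of $q'q'$. So $N$ contains the span in (b). Both are free direct summands of rank $(2|2)$, and hence they coincide.

\section{The neighbour of supergravity}

We now solve (\ref{pfaff}). Expand $U=U_0+U_2+U_4$ and $r=r_1+r_3$ according to the degree in $\kappa$. At degree zero, (\ref{pfaff}) gives $dU_0=0$. Hence $U=\mu+bs+O(\Phi^3)$ with a constant $b$.

The constant $b$ is due to the boundary term. From (\ref{som}) and (\ref{U}) we find $\lambda=\mu-\frac23b\,(\tr\Psi^2+s)+O(\Phi^3)$. The quadratic part of (\ref{K}) at $\cF_0$ is therefore proportional to
\be
(1+2b\mu)\,(\tr\Psi^2+s)\,,
\ee
and regularity means $1+2b\mu\neq0$. The operator $\Phi^2$ has the entry $m=-s/2$. Expanding $M(1+tM)^{-1}$ to second order, we see that (\ref{shift}) replaces $b$ by
\be
(1+t\mu)\left[(1+t\mu)\,b+\half t\right].
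\ee
This vanishes for $t=-2b/(1+2b\mu)$, and then $1+t\mu=(1+2b\mu)^{-1}\neq0$. We may thus assume $b=0$, that is, $U_2=0$ at $\Psi=0$.

At the next two degrees, (\ref{pfaff}) requires
\be
r_{1i}\,d\kappa_i=d_\kappa U_2\,,\qquad
d_\Psi U_2=\half(r_{1i}r_{1j})\left(d\Psi_{ij}+\delta_{ij}\,d_\Psi\lambda|_{\kappa=0}\right).
\ee
Suppose that $U_2\neq0$, and let $n\geq1$ be its lowest degree in $\Psi$. By the first equation $r_1$ also begins at degree $n$. The left hand side of the second equation then begins at degree $n-1$, and the right hand side at degree $2n$ or higher. This is impossible, so $U_2=0$ and $r_1=0$.

Now $r_ir_j$ is of degree six in the four odd variables $\kappa$, and vanishes. Equation (\ref{pfaff}) reduces to $dU=r_i\,d\kappa_i$, so that $U$ does not depend on $\Psi$. Consequently
\be
U=\mu+c\,s^2\,,\qquad r_i=4c\,s\,\kappa_i\,,
\label{Uc}
\ee
with a constant $c$. Conversely, (\ref{Uc}) solves (\ref{pfaff}) exactly and is regular. From (\ref{som}) and (\ref{U}) we obtain the remaining entries of $M$:
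\be
\zeta=-\tfrac43c\,s\,\omega\,,\qquad
\lambda=\mu-\tfrac13c\left(4\omega\omega+4s\,\tr\Psi^2+7s^2\right).
\ee
As a check, these satisfy the last relation in (\ref{dm}). The Lagrangian (\ref{BF}) becomes
\be
\boxed{\ \begin{aligned}
L_{\mu,c}=L_{\mu,0}+c\,\Big[&\tfrac16\left(4\omega\omega+4s\,\tr\Psi^2+7s^2\right)\Sigma_i\wedge\Sigma_i\\
&-\tfrac43\,s\,\Sigma_i\wedge\omega\tau_i\chi-\half s^2\,\chi\wedge\chi\Big]
\end{aligned}\ }
\label{Lc}
\ee
where $L_{\mu,0}$ is the supergravity Lagrangian with $M=\mu+\Phi$.

We have thus shown: {\em A regular model has a right--handed supersymmetry if and only if its pure connection Lagrangian is that of (\ref{Lc}), for some $\mu\neq0$ and $c$, up to a multiple of $\langle\cF\wedge\cF\rangle$.} No terms of higher order in $c$ are needed in (\ref{Lc}). By (\ref{xi}) the symmetry is $\delta\cA=M\xi$, with
\be
\xi=\big(\,4c\,s\,\kappa_i(e'\bar\epsilon)\,,\ e'\bar\epsilon\,\big)\,.
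\ee
All terms proportional to $c$ contain $\kappa$ at least twice. In particular, {\em general relativity is the only bosonic theory that extends to a regular model with both supersymmetries}.

\subsection{Vanishing cosmological constant}

The deformation also applies to the theory considered in \cite{MM}. Put $\mu=g^2$, and rescale
\be
(\psi,k,q,\epsilon)\to\sqrt g\,(\psi,k,q,\epsilon)\,,\qquad\chi\to\chi/\sqrt g\,,\qquad m\to gm\,,\qquad c\to c/g\,.
\ee
The gravitino bilinear in $F_i$ acquires a factor $g$. The expression for $\zeta$ is unchanged, while
\be
m=g+cs^2\,,\qquad\lambda=g^2-\tfrac13c\left(4\omega\omega+4s\,\tr\Psi^2+7gs^2\right).
\ee
The Lagrangian is polynomial in $g$. At $g=c=0$ it is the two--form version \cite{CDJM} of chiral supergravity without cosmological term.

Left--handed supersymmetry survives the limit, with $\delta_\epsilon p_i=g\,\epsilon\tau_iq$ and $\delta_\epsilon q=\bp\epsilon$. The passage from (c) to (b), and from there to (\ref{xi}), used only the latter rule and the invariance of $N$. It therefore holds at $g=0$ too. The last term of (\ref{KR}) then vanishes on the regular constraint surface. It is thus a linear combination of the constraints and is cancelled by a suitable $\delta\Phi$. Hence both local supersymmetries persist at $g=0$ for every $c$.

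In this limit one sees that $c$ is a physical coupling. Consider four plane waves on flat space, with
\be
\Psi_{ABCD}=\sum_nh_n\,(\pi_n^4)_{ABCD}\,,\qquad\kappa_{ABC}=\sum_na_n\,(\pi_n^3)_{ABC}\,.
\ee
Since $s^2$ is the top form in $\kappa$, it is a Vandermonde determinant:
\be
s^2\propto a_1a_2a_3a_4\prod_{m<n}(\pi_m^\flat\pi_n)\,.
\ee
The quartic vertex of (\ref{Lc}) is given by $\lambda$, which is the second supersymmetry variation of $cs^2$. Using $\delta_\epsilon a_n\propto h_n\,\pi_n^\flat\epsilon$ and $\delta_\epsilon h_n=0$, its $h_1h_2a_3a_4$ coefficient is a nonzero multiple of
\be
c\,(\pi_1^\flat\pi_2)\prod_{m<n}(\pi_m^\flat\pi_n)\,.
\ee
This does not vanish for generic null momenta with zero sum. The coupling $c$ therefore changes the tree amplitude of two gravitons and two gravitini, and no local field redefinition removes it.

\section{Discussion}

The translational Chern--Simons term of \cite{MM} removes the antiselfdual connection from supergravity. We have seen that, for nonzero cosmological constant, the tetrad and the right--handed gravitino can be removed too. Both supersymmetries remain off shell invariances of (\ref{main}).

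The selfdual MacDowell--Mansouri action of Nieto, Socorro and Obreg\'on \cite{NSO}, and its Holst type extensions \cite{ES}, are also written in terms of a connection. There the tetrad and both gravitini are among its components, whereas (\ref{main}) needs only $A_i$ and $\psi$. The action of \cite{Ros} corresponds to $M^{-1}$ being affine in the multiplier. This is a non--regular model, in which $\Phi$ cannot be eliminated.

The term $s^2$ has the form of the superpotential $(W_{ABC}W^{ABC})^2$ for the Weyl superfield. That such chiral densities give invariants to first order is standard \cite{WB}. What is new here is that this one has an exact completion without higher derivatives, and that it is the only deformation in the class of Sec.~3.

Some limits should be stated. The pure connection form requires $\mu\neq0$, since at $g=0$ the entry $m$ is nilpotent and $\chi$ cannot be eliminated. The classification holds near the vacuum, for regular models of the form (\ref{BF}), and for supersymmetries with undifferentiated parameter. All statements concern the classical complex theory. For $c=0$ the usual reality conditions are to be imposed on the reconstructed tetrad and gravitini; for $c\neq0$ we do not claim that a Lorentzian real form exists. The inner product and the anomalies discussed in \cite{MM} are not addressed here. Since (${\cal N}$=2) supergravity also has a constrained two--form action \cite{Eza}, its neighbours would be the natural next case.

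\end{document}
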